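\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prp}[lem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Renormalisation of $\phi^4$-theory on noncommutative $\R^D$\\
in a polynomial potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that renormalisability of the real noncommutative $\phi^4$-model is not tied to four dimensions. On Moyal space of any even dimension $D$, with the ordinary Laplacian and a confining polynomial potential of degree $s$, the model is renormalisable to all orders if and only if $s\geq D/2$. The theorem of Grosse and Wulkenhaar is the case $D=4$, $s=2$. It is the first member of a series of just renormalisable models in dimensions $4,8,12,\dots$. For $s>D/2$ the model is super-renormalisable. The proof uses flow equations for Weyl symbols, in which every face of a ribbon graph carries a point of $\R^D$. It needs neither a closed formula for the propagator nor numerical input.
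\end{abstract}

\section{Introduction}

It is usually taken for granted that $\phi^4$-theory with a second-order kinetic term cannot be renormalised in more than four dimensions, and that a Moyal product does not help. Indeed, a planar graph of the translation-invariant noncommutative model has, up to an external phase, the same amplitude as in the commutative theory \cite{Filk}. The non-planar graphs add a problem of their own, the UV/IR-mixing \cite{MRS,CR}.

Grosse and Wulkenhaar solved the second problem in four dimensions by placing the field in a harmonic oscillator potential \cite{GW}. Their proof of renormalisability to all orders used propagator bounds which were in part checked numerically. Analytic bounds for a range of frequencies were supplied in \cite{RVW}. A proof in position space \cite{GMRV} covers all frequencies, as well as certain complex models in a magnetic field. Later work established the vanishing of the $\beta$-function at the self-dual point \cite{DGMR}, the exact planar solution there \cite{GHW}, and the construction of the two-dimensional model (see \cite{SWW} and references therein). In all these papers the potential is quadratic, and the critical dimension is four.

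In this paper we show that the critical dimension is determined by the potential. We consider
\begin{align}
S[\phi]=\int d^Dx\,\Big(\frac12\,\partial_\mu\phi\,\partial^\mu\phi+\frac12\,U(x)\,\phi^2
+\frac{\lambda}{4!}\,\phi\star\phi\star\phi\star\phi\Big)
\label{action}
\end{align}
for a real field, an arbitrary invertible deformation matrix $\theta$ and a confining polynomial $U$ of degree $s$. The result is that
\begin{quote}
\emph{the model (\ref{action}) is renormalisable to all orders, by counterterms of the form of the action, if and only if $s\geq D/2$.}
\end{quote}
The precise statements are Theorems~\ref{thm-main} and~\ref{thm-converse}. For instance, on noncommutative $\R^8$ the model with $U=\mu^2+a|x|^2+b|x|^4$ is just renormalisable, whereas the commutative $\phi^4_8$-model is non-renormalisable whatever the potential. For $D=4$, $s=2$ we recover the theorem of \cite{GW}, including its rate of convergence, although with a different cut-off function.

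How can a potential, which acts at large distances, improve the ultraviolet behaviour? A quantum of momentum $p$ on Moyal space is a dipole of length $|\theta p|$ \cite{BS}. In a planar one-loop graph one end of the dipole stays with the external fields. Its centre is therefore at a distance of about $\frac12|\theta p|$ from them, where the potential is of order $|p|^s$. The one-loop four-point function then behaves like $\int d^Dp\,|p|^{-2s}$, which suggests the critical dimension $2s$.

This argument says nothing about non-planar graphs, and for $s>2$ they are a real concern. Long dipoles centred near the origin do not feel the potential. The duality between positions and momenta \cite{LS}, which motivates the choice $s=2$, is lost. As a consequence, the four-point function with two boundary components is irrelevant in \cite{GW} but stays marginal here over a large range of scales. Moreover, the Meixner polynomials of \cite{GW} and the Mehler kernel of \cite{GMRV} have no counterpart for an anharmonic potential.

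We therefore describe the field by the two end points of the dipole. This bi-local picture is due to Iso, Kawai and Kitazawa \cite{IKK}. Steinacker \cite{Steinacker} used it to write approximate Feynman rules in which the faces of a ribbon graph are labelled by positions. We obtain an exact version by means of Weyl symbols and combine it with flow equations \cite{Polchinski,KKS}. Our norms are a continuous and anisotropic variant of the index summations of \cite{GWpc}, and the notion of an orientable graph is taken from \cite{GMRV}.

Let us mention two other routes to higher dimensions. Grosse and Steinacker renormalised the self-dual $\phi^3$-model in six dimensions \cite{GS}, which is also the critical dimension of commutative $\phi^3$-theory. Ben Geloun \cite{BG} found just renormalisable quartic matrix models with three- and four-component indices and a diagonal kinetic term given by a power of the indices. Read on Moyal space, those kinetic terms are of order three and four in the derivatives. In (\ref{action}) the kinetic term remains the Laplacian.

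We stress that our results are perturbative. The constants are not controlled as functions of the order.

\subsection{Strategy of the proof}

In Section~\ref{sec-model} we introduce the dipole coordinates and a cut-off which restricts positions to $|x|\lesssim\Lambda$ and momenta to $|p|\lesssim\Lambda^{s/2}$. The only information about the propagator that the flow equations need is the bound (\ref{Qbound}), which is derived in Appendix~\ref{app}.

The amplitude of a ribbon graph is a function of one point of $\R^D$ for each trajectory. We integrate the Polchinski equation graph by graph with mixed boundary conditions (Definition~\ref{def-int}). The estimation rests on three observations.
\begin{itemize}
\item The $\star$-product along a face is the exponential of a second-order differential operator. In our norms it costs only a finite number of derivatives.
\item The points on a boundary component can be moved far away, at fixed centres of the external dipoles, only if the component carries an even number of legs. This excludes the non-planar two-point function, which causes UV/IR-mixing, from the dangerous graphs. A single estimate (Lemma~\ref{lem-contr}) then covers all topological types of contraction.
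\item The marginal non-planar four-point function at scale $\Lambda$ receives contributions only from scales up to about $\Lambda^{s/2}$. It produces a factor $\ln\Lambda$ and needs no counterterm.
\end{itemize}
This gives bounds which are uniform in the initial scale $\Lambda_0$ (Proposition~\ref{prp-pc}). In Section~\ref{sec-conv} we prove convergence for $\Lambda_0\to\infty$. In Section~\ref{sec-nec} a positivity argument shows that the condition $s\geq D/2$ is necessary.

\section{The noncommutative $\phi^4$-action in dipole coordinates}
\label{sec-model}

Throughout, $D$ is even and $\theta$ is a real, antisymmetric, invertible $D\times D$-matrix. All quantities are measured in units of the renormalisation scale. The Moyal product on $\cS=\cS(\R^D)$ is fixed by $\E^{\I kx}\star\E^{\I lx}=\E^{-\frac{\I}{2}k\theta l}\E^{\I(k+l)x}$, so that
\begin{align}
(a_1\star\dots\star a_j)(y)=\exp\Big(\frac{\I}{2}\sum_{m<m'}\partial_{m}\theta\,\partial_{m'}\Big)
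\,a_1(y_1)\cdots a_j(y_j)\Big|_{y_1=\dots=y_j=y}\;.
\label{star}
\end{align}
We have $\int a\star b=\int ab=:\langle a,b\rangle$ and $\overline{a\star b}=\bar b\star\bar a$, see \cite{GV}. For the basis $(f_n)$ of Hermite functions there are the completeness relations
\begin{align}
\sum_n\int f_n\star a\star f_n\star b=\kappa^2\int a\int b\;,\qquad
\sum_n\Big(\int f_n\star a\Big)\Big(\int f_n\star b\Big)=\int a\star b\;,
\label{complete}
\end{align}
where $\kappa=(2\pi)^{-D/2}|\det\theta|^{-1/2}$. Both follow by passing to plane waves.

The potential $U\geq0$ is a real polynomial of even degree $s\geq2$ whose leading homogeneous part $U_s$ is positive away from the origin. It includes the mass term. The operator $H=-\Delta+U$ is positive and has a bounded inverse. The model of \cite{GW} has $D=4$ and $U=\mu_0^2+4\Omega^2|\theta^{-1}x|^2$.

We write $\Op(c)$ for the operator on $\cS$ with Weyl symbol $c(x,p)$. We also regard $c$ as a function of the end points
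\begin{align}
u=x-\tfrac12\theta p\;,\qquad v=x+\tfrac12\theta p
\end{align}
of a dipole. The operators corresponding to $u$ and $v$ commute with each other, and a check on plane waves gives
\begin{align}
\Op\big(a(u)\,b(v)\big)\,\phi=a\star\phi\star b\;.
\label{leftright}
\end{align}

Fix a smooth real function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $\Lambda\geq1$ we put
\begin{align}
k_\Lambda(x,p)=\chi\Big(\frac{|x|^s+|p|^2}{\Lambda^s}\Big)\;,\qquad
C_\Lambda=\Op(k_\Lambda)\,H^{-1}\Op(k_\Lambda)\;,
\label{cutoff}
\end{align}
and $C_0:=0$. The cut-off propagator $C_\Lambda$ is a real, positive operator with Schwartz kernel. For $s=2$ it keeps matrix indices up to order $\Lambda^2$, as in \cite{GW}. The effective action is defined, as a formal power series in $\lambda$, by
\begin{align}
\E^{-L[\phi,\Lambda,\Lambda_0]}=\int d\mu_{C_{\Lambda_0}-C_\Lambda}(\psi)\;\E^{-L_0[\phi+\psi]}\;,
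\label{Ldef}
\end{align}
where the Gau\ss{}ian integral is given by Wick's rule. The initial interaction is
\begin{align}
L_0[\phi]=\int d^Dx\,\Big(\frac{\lambda+\delta\lambda}{4!}\,\phi^{\star4}
+\frac12\,z^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi+\frac12\,\delta U(x)\,\phi^2\Big)\;.
\label{L0}
\end{align}
The Taylor coefficients of $-L[\phi,0,\Lambda_0]$ of degree $N\geq2$ in $\phi$ are the amputated connected $N$-point functions.

\begin{dfn}
\label{def-ren}
The model is called renormalisable if there are real, $\Lambda_0$-dependent formal power series $\delta\lambda=O(\lambda^2)$, $z^{\mu\nu}=O(\lambda)$ and $\delta U=O(\lambda)$, the last one with values in the polynomials of degree at most $s$, such that at every order in $\lambda$ all amputated connected functions converge as tempered distributions for $\Lambda_0\to\infty$.
\end{dfn}

We write $X\lesssim Y$ if $X\leq\mathrm{const}\cdot Y$. The constant may depend on $\theta$, $U$, $\chi$, on the graph, and on the derivative and norm under consideration. It never depends on the scales.

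\section{Estimation of the interaction coefficients}
\label{sec-est}

In this section and the next we assume $2s\geq D$.

\subsection{The Polchinski equation}

A ribbon graph $\gamma$ with $V$ vertices is a set of $I$ disjoint pairs, the lines, among the half-lines $\{1,\dots,V\}\times\mathbb{Z}_4$. The $N$ unpaired half-lines are its legs. The single lines which border the ribbons are either closed or open. The closed ones are the $F$ \emph{inner faces}. The open ones are called \emph{trajectories}, as in \cite{GW}. Each of the $N$ trajectories runs from one leg to the next leg on the same boundary component. We let $i^-$ and $i^+$ be the trajectories before and after the leg $i$. A connected graph of genus $g$ with $B$ boundary components satisfies
\begin{align}
4V=2I+N\;,\qquad V-I+F+B=2-2g\;.
\label{euler}
\end{align}
We call it \emph{planar} if $g=0$ and $B=1$.

An \emph{amplitude} for $\gamma$ is a function $A(y)$ of one variable in $\R^D$ per trajectory. If $A$ is a product of Schwartz functions $a_t(y_t)$, we associate to it the $N$-linear form
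\begin{align}
A[\phi_1,\dots,\phi_N]=\prod_{\text{boundary components }(i_1\dots i_m)}
\int\phi_{i_1}\star a_{i_1^+}\star\dots\star\phi_{i_m}\star a_{i_m^+}\;.
\label{form}
\end{align}
In the Schr\"odinger representation of the Moyal algebra this is, up to a constant, the trace of the Weyl quantisation of $A$ against $\phi_1\otimes\dots\otimes\phi_N$ composed with a permutation of the tensor factors. The latter operator has a Schwartz kernel. Hence (\ref{form}) extends continuously to all tempered $A$ and defines a tempered distribution. We write $A[\phi]$ if all arguments are equal. The bare vertex has $A=1$. To each leg we attach the centre and the momentum of its dipole,
\begin{align}
x_i=\tfrac12(y_{i^-}+y_{i^+})\;,\qquad p_i=\theta^{-1}(y_{i^+}-y_{i^-})\;.
\end{align}
For $N=2$, $B=1$, equation (\ref{leftright}) gives $A[\phi]=\langle\phi,\Op(A)\phi\rangle$, with $A$ read as a function of $(x_1,p_1)$.

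Cutting a line $\ell$ of $\gamma$ produces a graph $\gamma\backslash\ell$ with two additional legs $i,j$. Give the side of $\ell$ which joins $i^-$ to $j^+$ the variable $u$, and the side which joins $j^-$ to $i^+$ the variable $v$. The trajectories of $\gamma\backslash\ell$ and the two sides of $\ell$ combine into \emph{chains}. Of these, $N$ are the trajectories of $\gamma$. The remaining $k\in\{0,1,2\}$ chains are closed and are inner faces of $\gamma$.

Let us contract the legs $i,j$ of a product amplitude $A$ with the kernel of $\Op(Q)$, where $Q=a(u)b(v)$. This means that we insert $\phi_i=a\star f_n\star b$ and $\phi_j=f_n$ and sum over $n$. By (\ref{complete}), the functions along each chain are $\star$-multiplied in their order, and the closed chains are integrated. In view of (\ref{star}), the result is the amplitude $T_\ell(A\otimes Q)$ for $\gamma$, where
\begin{align}
(T_\ell f)(y)=\kappa_\ell\int_{(\R^D)^k}dy'\;\big(\E^{\I q(\partial)}f\big)\big(\iota(y,y')\big)\;.
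\label{T}
\end{align}
Here $q$ is a real quadratic form, $\kappa_\ell\in\{1,\kappa^2\}$, and $\iota$ assigns to every member of a chain the variable of that chain. By density, the same formula holds for all Schwartz functions $Q$ and for all $A$ whose derivatives of every order grow at most like one fixed power of $|y|$. The dominated convergence needed for this is provided by (\ref{Jconv}) below.

Let $Q_\Lambda$ be the symbol of $\Lambda\partial_\Lambda C_\Lambda$. It is real and symmetric in $u,v$. For $1\leq\Lambda\leq\Lambda_0$ we impose the equations
\begin{align}
\Lambda\frac{\partial}{\partial\Lambda}A_\gamma^\Lambda=-R_\gamma^\Lambda\;,\qquad
R_\gamma^\Lambda:=\sum_{\ell\in\gamma}T_\ell\big(A^\Lambda_{\gamma\backslash\ell}\otimes Q_\Lambda\big)\;.
\label{flow}
\end{align}
The amplitude of a disconnected graph is the product of the amplitudes of its components. Define
\begin{align}
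L[\phi,\Lambda,\Lambda_0]=-\sum_{V\geq1}\frac{1}{V!}\Big({-}\frac{\lambda}{4!}\Big)^{V}
\sum_{\gamma\text{ connected}}A^\Lambda_\gamma[\phi]\;,
\label{Lsum}
\end{align}
the inner sum being over graphs with $V$ vertices. Then $\E^{-L}$ is the corresponding sum over all graphs. A graph with a marked line is the same as a graph with a marked pair of legs. Therefore (\ref{flow}) implies the Polchinski equation
\begin{align}
\Lambda\frac{\partial}{\partial\Lambda}\E^{-L}
=-\frac12\Big\langle\frac{\delta}{\delta\phi},\Op(Q_\Lambda)\frac{\delta}{\delta\phi}\Big\rangle\E^{-L}\;.
\end{align}
It follows that (\ref{Lsum}) coincides with (\ref{Ldef}), where $L_0$ is the value of (\ref{Lsum}) at $\Lambda=\Lambda_0$. Vacuum graphs contribute only a constant, and they do not occur on the right-hand side of (\ref{flow}) when $\gamma$ has legs. We give them the initial value zero and consider from now on connected graphs with $N\geq2$.

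\subsection{Integration of the Polchinski equation}

We define the \emph{degree} of $\gamma$ as $\omega=DF-sI$. It is an even integer, and (\ref{euler}) gives
\begin{align}
\omega=s\Big(2-\frac N2\Big)-(2s-D)\Big(V+1-\frac N2\Big)-D(2g+B-1)\;.
\label{omega}
\end{align}
Note that $V+1-\frac N2\geq0$ is the number of loops.

A graph is \emph{orientable} if one can give signs $\epsilon_t=\pm1$ to its trajectories and inner faces such that the two sides of every line and of every leg have opposite signs. Planar graphs are orientable. Indeed, joining all legs to an additional vertex gives a plane graph with even valences, and the faces of such a graph are two-colourable. For an orientable graph we put
\begin{align}
\nabla=\sum_{t}\epsilon_t\frac{\partial}{\partial y_t}\;,
\end{align}
the sum being over the trajectories. This vector field changes the momenta $p_i$ and leaves the centres $x_i$ fixed. We consider derivatives and their weights
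\begin{align}
\cD=\partial_y^\alpha\nabla^\beta\;,\qquad[\cD]=|\alpha|+\tfrac s2|\beta|\;,
\end{align}
where $\beta=0$ is understood if $\gamma$ is not orientable.

For a planar graph we use the coordinates $\xi=(x_1,\dots,x_{N-1},p_1)$. The components of $x_i$ have weight $1$ and those of $p_1$ have weight $\frac s2$. We let $[\alpha]$ be the weight of the monomial $\xi^\alpha$. The derivatives with respect to $p_1$ span the same space as the components of $\nabla$. Hence $\partial_\xi^\alpha$ is a linear combination of derivatives $\cD$ of weight $[\alpha]$, and every $\cD$ is a linear combination of $\partial_\xi^\alpha$ with $[\alpha]\geq[\cD]$.

\begin{dfn}
\label{def-int}
The amplitudes are defined by recursion in the number $I$ of lines. For the bare vertex, $A_\gamma^\Lambda=1$. For $I\geq1$,
\begin{align}
A^\Lambda_\gamma=\int_\Lambda^{\Lambda_0}\frac{d\Lambda'}{\Lambda'}\,(1-\cT_\gamma)R_\gamma^{\Lambda'}
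-\int_1^{\Lambda}\frac{d\Lambda'}{\Lambda'}\,\cT_\gamma R_\gamma^{\Lambda'}\;,
\label{defA}
\end{align}
where $\cT_\gamma$ is given as follows:
\begin{enumerate}
\item If $\gamma$ is planar and $\omega\geq0$, then $\cT_\gamma f=\sum_{[\alpha]\leq\omega}\frac{\xi^\alpha}{\alpha!}\,\partial_\xi^\alpha f(0)$.
\item For all other graphs, $\cT_\gamma=0$.
\end{enumerate}
\end{dfn}

These amplitudes solve (\ref{flow}). They satisfy the normalisation condition $\cT_\gamma A_\gamma^{1}=0$ for $I\geq1$, and their initial values are the polynomials
\begin{align}
P_\gamma:=A_\gamma^{\Lambda_0}=-\int_1^{\Lambda_0}\frac{d\Lambda'}{\Lambda'}\,\cT_\gamma R_\gamma^{\Lambda'}\;.
\label{ct}
\end{align}
By (\ref{omega}), the first case occurs only for $N=2$, $\omega\leq s$ and for $N=4$, $\omega=0$. In both cases $\cT_\gamma$ does not depend on the choice of the first leg or on the direction in which the boundary is traversed.

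\subsection{Bounds for the cut-off propagator}

For all multi-indices $\alpha,\beta$, all $n\geq0$ and all $\Lambda\geq1$ we have
\begin{align}
\big|\partial_x^\alpha\partial_p^\beta Q_\Lambda(x,p)\big|\lesssim
\Lambda^{-s-|\alpha|-\frac s2|\beta|}\Big(1+\frac{|x|}{\Lambda}+\frac{|p|}{\Lambda^{s/2}}\Big)^{-n}\;.
\label{Qbound}
\end{align}
This is proved in Appendix~\ref{app}. In particular, a derivative $\partial_u$ or $\partial_v$ gains at least a factor $\Lambda^{-1}$. The combination $\partial_u-\partial_v$ acts on $p$ only and gains $\Lambda^{-s/2}$.

\subsection{Norms and contractions}

The displacements of the trajectories which leave all centres $x_i$ fixed form the space $\cK_\gamma\otimes\R^D$, where
\begin{align}
\cK_\gamma=\big\{t\in\R^N:\;t_{i^-}+t_{i^+}=0\text{ for all legs }i\big\}\;.
\end{align}
An element of $\cK_\gamma$ alternates in sign along each boundary component. Thus $\cK_\gamma$ has one dimension for each boundary component with an even number of legs. We call a subspace $E\subset\cK_\gamma$ \emph{anchored} if there is a trajectory on which all its elements vanish. They then vanish on an entire boundary component, so that $r:=\dim E\leq B-1$. We define
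\begin{align}
w_\Lambda(y)&=1+\sum_{i=1}^N\Big(\frac{|x_i|}{\Lambda}+\frac{|p_i|}{\Lambda^{s/2}}\Big)\;,
\\
\|f\|_{\Lambda,E,n}&=\sup_y\int_{E\otimes\R^D}dy'\;\frac{|f(y+y')|}{w_\Lambda(y+y')^n}\;.
\end{align}
For $E=0$ this is a weighted supremum norm. The norms decrease with $n$ and satisfy
\begin{subequations}
\begin{align}
\|f\|_{\Lambda,E,n}&\leq\|f\|_{\Lambda',E,n}\qquad\text{for }\Lambda\leq\Lambda'\;,
\label{N1}\\
\|f(\,\cdot-Y)\|_{\Lambda,E,n}&\lesssim(1+|Y|)^n\,\|f\|_{\Lambda,E,n}\;,
\label{N2}\\
\|f\|_{\Lambda,E,n+Dr+1}&\lesssim\Lambda^{sDr/2}\,\|f\|_{\Lambda,0,n}\;.
\label{N3}
\end{align}
\end{subequations}
The first two follow from $w_\Lambda\geq w_{\Lambda'}$ and $w_\Lambda(y+Y)\lesssim(1+|Y|)w_\Lambda(y)$. For the third, note that the map $y'\mapsto(p_i)_i$ is injective on $\cK_\gamma\otimes\R^D$. The integral of $w_\Lambda^{-Dr-1}$ over any translate of $E\otimes\R^D$ is therefore $\lesssim\Lambda^{sDr/2}$.

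The exponent which will govern $\|\cD A_\gamma^\Lambda\|_{\Lambda,E,n}$ is the integer
\begin{align}
e=e(\gamma,E,\cD):=\omega+Dr-[\cD]\;.
\end{align}

\begin{lem}
\label{lem-cases}
Let $E$ be anchored and $e\geq0$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $\gamma$ is planar, $E=0$ and $[\cD]\leq\omega$.
\item[(b)] $r\geq1$, $\omega=-Dr$ and $\cD=1$.
\end{enumerate}
Case (b) occurs only for $2s=D$.
\end{lem}

\noindent\textit{Proof.} By (\ref{omega}),
\[
\omega+Dr=s\Big(2-\frac N2\Big)-(2s-D)\Big(V+1-\frac N2\Big)-D(2g+B-1-r)\;,
\]
and the last two terms are non-positive. For $N\geq6$ the sum is negative.

For $N=4$ it is non-negative only if all terms vanish. Then $g=0$ and $r=B-1$. If $B=1$ we are in case (a). Otherwise $r\geq1$ and we are in case (b). Such a graph has at least one loop, which forces $2s=D$.

For $N=2$ there is either one boundary component or there are two with one leg each. In both cases $r=0$. The graph has at least one loop, so that $\omega\leq s-(2s-D)-D=-s$ unless it is planar. \hfill$\square$

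\medskip
The next lemma replaces the discussion of the different topological types of contraction.

\begin{lem}
\label{lem-contr}
Let $\gamma_a$ be the one or two components of $\gamma\backslash\ell$. Suppose that they carry amplitudes $A_a$ with
\[
\|\cD A_a\|_{\Lambda,E,n_a}\lesssim\eta_a\,\Lambda^{e(\gamma_a,E,\cD)}
\]
for all $\cD$ and all anchored $E\subset\cK_{\gamma_a}$, where $\eta_a$ and $n_a$ do not depend on $\cD$ and $E$. Then, with $n=\sum_an_a$,
\begin{align}
\Big\|\cD\,T_\ell\Big(\bigotimes_aA_a\otimes Q_\Lambda\Big)\Big\|_{\Lambda,E,n}
\lesssim\Big(\prod_a\eta_a\Big)\Lambda^{e(\gamma,E,\cD)}
\end{align}
for all $\cD$ and all anchored $E\subset\cK_\gamma$.
\end{lem}

\noindent\textit{Proof.} We first remove the derivatives, then the $\star$-products, and finally estimate the integral.

\begin{enumerate}
\item A derivative with respect to a trajectory of $\gamma$ commutes with $\E^{\I q(\partial)}$ and becomes the sum of the derivatives with respect to the members of its chain. Each term gains a factor $\Lambda^{-1}$.

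Suppose that $\gamma$ is orientable. Then so are the $\gamma_a$, with the induced signs. We may add to $\nabla$ the derivatives with respect to the closed chains, with their signs. They integrate to zero, because every closed chain contains $u$ or $v$ and $Q_\Lambda$ is a Schwartz function. Under $T_\ell$ the field $\nabla$ thus becomes $\sum_a\pm\nabla_{\gamma_a}\pm(\partial_u-\partial_v)$, and each term gains $\Lambda^{-s/2}$.

By the Leibniz rule it suffices to treat $\cD=1$, with the $A_a$ and $Q_\Lambda$ replaced by some of their derivatives.

\item For a positive integer $M$ we write
\begin{align}
\E^{\I q(\partial)}f=J_M*(1-\Delta)^Mf\;,\qquad
\hat J_M(\zeta)=\frac{\E^{-\I q(\zeta)}}{(1+|\zeta|^2)^M}\;.
\label{Jconv}
\end{align}
For $M$ large, any prescribed number of derivatives of $\hat J_M$ are integrable. Hence $J_M(Y)$ decays faster than any prescribed power of $|Y|$.

The derivatives in $(1-\Delta)^M$ do not worsen the bounds, since $\Lambda\geq1$. Below we use (\ref{Qbound}) with the power $n+D+1$. A shift of all arguments by $Y$ then costs at most a factor $(1+|Y|)^{2n+D+1}$, see (\ref{N2}). We choose $M$ such that this factor is integrable against $|J_M|$. It remains to treat $q=0$.

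\item After the restriction by $\iota$, the arguments $(x,p)$ of $Q_\Lambda$ equal $(x_i,p_i)=(x_j,-p_j)$. The other legs have the same $(x,p)$ in $\gamma\backslash\ell$ as in $\gamma$. The weights $w_{\Lambda,a}$ of the components therefore satisfy
\[
\prod_aw_{\Lambda,a}^{\,n_a}\lesssim w_\Lambda^{\,n}\Big(1+\frac{|x_i|}{\Lambda}+\frac{|p_i|}{\Lambda^{s/2}}\Big)^n\;.
\]
We absorb the last factor in $Q_\Lambda$. The function to be integrated is then bounded by a constant times
\begin{align}
\Lambda^{-s}\Big(1+\frac{|x_i|}{\Lambda}\Big)^{-D-1}\prod_a\frac{|A_a|}{w_{\Lambda,a}^{\,n_a}}\;.
\label{integrand}
\end{align}
The domain of integration is a translate of $\tilde E\otimes\R^D$, where $\tilde E=E\oplus\R^k$. By means of $\iota$ we regard the elements of $\tilde E$ as vectors indexed by the trajectories of $\gamma\backslash\ell$. This map is injective, because every chain contains such a trajectory.

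Let $E'\subset\tilde E$ be the subspace on which $t_{i^-}+t_{i^+}=0$. Since $t_{i^-}=t_{j^+}$ and $t_{i^+}=t_{j^-}$, we have $E'\subset\cK_{\gamma\backslash\ell}$. As $E$ is anchored, all elements of $E'$ vanish on some trajectory $t_0$ of $\gamma\backslash\ell$. We claim that the integral of the product in (\ref{integrand}) over any translate of $E'\otimes\R^D$ is
\begin{align}
\lesssim\Big(\prod_a\eta_a\Big)\Lambda^{\sum_a\omega(\gamma_a)+D\dim E'}\;.
\label{claim}
\end{align}
If $\gamma\backslash\ell$ is connected, this is the hypothesis. Otherwise we may assume that $t_0$ and the leg $i$ belong to $\gamma_1$. Let $E_1$ be the projection of $E'$ to $\cK_{\gamma_1}$, and let $E_2=E'\cap\cK_{\gamma_2}$ be the kernel of this projection. The space $E_1$ is anchored at $t_0$. The elements of $E_2$ vanish on $i^-$ and hence on $j^+$, so that $E_2$ is anchored as well. We integrate first along $E_2\otimes\R^D$, where the factor belonging to $\gamma_1$ is constant, and then along $E_1\otimes\R^D$. Since $\dim E'=\dim E_1+\dim E_2$, this proves (\ref{claim}).

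The centre $x_i$ is constant along $E'\otimes\R^D$. Either $E'=\tilde E$, or $E'$ has codimension one. In the second case we take $x_i$ as the remaining variable of integration, which by (\ref{integrand}) costs $\Lambda^D$. In both cases the total exponent of $\Lambda$ is
\[
\sum_a\omega(\gamma_a)+D(r+k)-s=\omega(\gamma)+Dr\;,
\]
because $\gamma$ has $k$ more inner faces and one more line than $\gamma\backslash\ell$. \hfill$\square$
\end{enumerate}

\subsection{The power-counting estimation}

\begin{prp}
\label{prp-pc}
For every connected graph $\gamma$ with legs there is an integer $n$ such that
\begin{align}
\|\cD A_\gamma^\Lambda\|_{\Lambda,E,n}\lesssim\Lambda^{\omega+Dr-[\cD]}\,(1+\ln\Lambda)^I
\label{pc}
\end{align}
for all $\cD$, all anchored $E$ and all $1\leq\Lambda\leq\Lambda_0$.
\end{prp}

\noindent\textit{Proof.} We use induction in $I$. The bound is trivial for the bare vertex. The components of $\gamma\backslash\ell$ have $I-1$ lines in total, so that Lemma~\ref{lem-contr} yields
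\begin{align}
\|\cD R_\gamma^\Lambda\|_{\Lambda,E,n}\lesssim\Lambda^{e}\,(1+\ln\Lambda)^{I-1}
\label{pcR}
\end{align}
for some $n$. Below we enlarge $n$ by an amount which depends only on $\gamma$. According to Lemma~\ref{lem-cases} there are three cases.

\begin{enumerate}
\item Let $e<0$. Then $\cD\cT_\gamma=0$, and (\ref{defA}) gives $\cD A_\gamma^\Lambda=\int_\Lambda^{\Lambda_0}\frac{d\Lambda'}{\Lambda'}\cD R_\gamma^{\Lambda'}$. The assertion follows from (\ref{N1}) and (\ref{pcR}).

\item In case (a) it suffices to treat $\cD=\partial_\xi^\alpha$ with $[\alpha]\leq\omega$. At the origin we have
\[
\big|\partial_\xi^\alpha A_\gamma^\Lambda(0)\big|
=\Big|\int_1^\Lambda\frac{d\Lambda'}{\Lambda'}\,\partial_\xi^\alpha R_\gamma^{\Lambda'}(0)\Big|
\lesssim\Lambda^{\omega-[\alpha]}(1+\ln\Lambda)^I\;.
\]
For other points we use
\begin{align}
\partial_\xi^\alpha A(\xi)=\partial_\xi^\alpha A(0)
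+\sum_m\xi_m\int_0^1dt\;\big(\partial_{\xi_m}\partial_\xi^\alpha A\big)(t\xi)\;.
\label{taylor}
\end{align}
If $\xi_m$ has weight $[\xi_m]$, then $|\xi_m|\leq\Lambda^{[\xi_m]}w_\Lambda(\xi)$. Moreover, $w_\Lambda(t\xi)\leq w_\Lambda(\xi)$. The bound (\ref{pc}) for $\partial_\xi^\alpha$ thus follows from the bounds for derivatives of higher weight, with $n$ increased by one. Weights larger than $\omega$ are covered by the first case, and we reach every $\alpha$ in at most $\omega+1$ steps.

\item In case (b) the graph is not planar, so that $\cT_\gamma=0$. For $\Lambda'\geq\Lambda$ we estimate $R_\gamma^{\Lambda'}$ in two ways. The first is (\ref{pcR}) for $E$, where the exponent is zero. The second is (\ref{pcR}) for the zero subspace, where the exponent is $-Dr$, combined with (\ref{N3}) at scale $\Lambda$. Using (\ref{N1}) we obtain
\begin{align}
\|R_\gamma^{\Lambda'}\|_{\Lambda,E,n+Dr+1}\lesssim
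\min\Big\{1,\Big(\frac{\Lambda^{s/2}}{\Lambda'}\Big)^{Dr}\Big\}\,(1+\ln\Lambda')^{I-1}\;.
\label{window}
\end{align}
The integral of the right-hand side with the measure $\frac{d\Lambda'}{\Lambda'}$ over $[\Lambda,\infty)$ is $\lesssim(1+\ln\Lambda)^I$. \hfill$\square$
\end{enumerate}

For $D=4$, $s=2$ the degree is $\omega=4-N-4(2g+B-1)$, which is the one found in \cite{GW}. In that case the interval $[\Lambda,\Lambda^{s/2}]$ in (\ref{window}) shrinks to a point.

\section{The convergence theorem}
\label{sec-conv}

\subsection{The $\Lambda_0$-dependence of the amplitudes}

For $1\leq\Lambda\leq\Lambda_0\leq\Lambda_0'$ we let $\delta A_\gamma^\Lambda$ be the amplitude with initial scale $\Lambda_0'$ minus the amplitude with initial scale $\Lambda_0$. We define $\delta R_\gamma^\Lambda$ in the same way and put
\begin{align}
\tau=\begin{cases}2/s&\text{for }2s=D\;,\\1&\text{for }2s>D\;.\end{cases}
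\end{align}

\begin{prp}
\label{prp-diff}
For every connected graph $\gamma$ with legs there is an integer $n$ such that
\begin{align}
\|\cD\,\delta A_\gamma^\Lambda\|_{\Lambda,E,n}\lesssim
\frac{\Lambda}{\Lambda_0^{\tau^I}}\;\Lambda^{\omega+Dr-[\cD]}\,(1+\ln\Lambda_0)^I
\label{diff}
\end{align}
for all $\cD$ and all anchored $E$, uniformly in $\Lambda_0'$. If $s=2$ and $U$ is even, the first factor can be replaced by $\Lambda^2/\Lambda_0^2$.
\end{prp}

\noindent\textit{Proof.} We again use induction in $I$, starting from $\delta A_\gamma=0$ for the bare vertex. The difference $\delta R_\gamma$ is a sum of terms, each with one factor $\delta A$ and at most one factor $A$. Lemma~\ref{lem-contr} and Proposition~\ref{prp-pc} give
\begin{align}
\|\cD\,\delta R_\gamma^\Lambda\|_{\Lambda,E,n}\lesssim
\min\Big\{1,\frac{\Lambda}{\Lambda_0^{\tau^{I-1}}}\Big\}\,\Lambda^{e}\,(1+\ln\Lambda_0)^{I-1}\;.
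\label{diffR}
\end{align}
The entry $1$ of the minimum comes from applying (\ref{pcR}) to both terms of the difference. If $e<0$, and also in case (b), we have
\begin{align}
\cD\,\delta A_\gamma^\Lambda=\cD\tilde A_\gamma
+\int_\Lambda^{\Lambda_0}\frac{d\Lambda'}{\Lambda'}\,\cD\,\delta R_\gamma^{\Lambda'}\;,
\label{diffint}
\end{align}
where $\tilde A_\gamma$ is the amplitude with initial scale $\Lambda_0'$, evaluated at the scale $\Lambda_0$.

\begin{enumerate}
\item Let $e\leq-1$. By (\ref{N1}) and (\ref{pc}), the first term of (\ref{diffint}) is $\lesssim\Lambda_0^e(1+\ln\Lambda_0)^I$, and $\Lambda_0^e\leq\Lambda^{e+1}/\Lambda_0$. In the second term we use (\ref{diffR}) and $\Lambda'^{\,e+1}\leq\Lambda^{e+1}$. The integration adds one logarithm.

\item In case (a) we have $\partial_\xi^\alpha\delta A_\gamma^\Lambda(0)=-\int_1^\Lambda\frac{d\Lambda'}{\Lambda'}\partial_\xi^\alpha\delta R_\gamma^{\Lambda'}(0)$, which satisfies (\ref{diff}). We extend the bound to all $\xi$ by (\ref{taylor}).

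\item In case (b) we have $\tau=2/s$. The argument leading to (\ref{window}), applied to (\ref{diffR}), gives
\[
\|\delta R_\gamma^{\Lambda'}\|_{\Lambda,E,n+Dr+1}\lesssim
\min\Big\{1,\Big(\frac{\Lambda^{1/\tau}}{\Lambda'}\Big)^{Dr}\Big\}
\min\Big\{1,\frac{\Lambda'}{\Lambda_0^{\tau^{I-1}}}\Big\}(1+\ln\Lambda_0)^{I-1}\;.
\]
For $X>0$ and $m\geq\tau$ we have $\min\{1,X^m\}\leq X^\tau$. The product of the two minima is therefore at most $\Lambda/\Lambda_0^{\tau^I}$, and the integration adds one logarithm. In the same way, (\ref{pc}) bounds $\tilde A_\gamma$ by $(\Lambda^{1/\tau}/\Lambda_0)^\tau(1+\ln\Lambda_0)^I$. This is sufficient because $I\geq1$.
\end{enumerate}

Finally, let $s=2$ and let $U$ be even. We repeat the induction with the factor $\Lambda^2/\Lambda_0^2$. By (\ref{N3}) the bound for $E=0$ now implies the bound for all $E$, so that we may take $E=0$. The first argument applies for $e\leq-2$ and the second for $e\geq0$.

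Since $\omega$ is even, $e=-1$ implies $\omega\geq0$. Then $\gamma$ is planar, and we may assume $\cD=\partial_\xi^\alpha$ with $|\alpha|=\omega+1$ odd. All amplitudes are even functions of $y$, because $Q_\Lambda$ is even. Hence $\partial_\xi^\alpha\delta A_\gamma^\Lambda(0)=0$, and (\ref{taylor}) gives the bound. \hfill$\square$

\subsection{The renormalisation theorem}

\begin{thm}
\label{thm-main}
Let $2s\geq D$. Then the $\phi^4$-model (\ref{action}) is renormalisable in the sense of Definition~\ref{def-ren}, with the counterterms (\ref{ct}). The Schwinger functions converge as well. At order $\lambda^V$ and for fixed test functions, the distance to the limit is
\begin{align}
\lesssim\Lambda_0^{-\tau^{2V-1}}\,(1+\ln\Lambda_0)^{2V-1}\;.
\end{align}
For $s=2$ and even $U$, the power of $\Lambda_0$ improves to $\Lambda_0^{-2}$. Moreover:
\begin{enumerate}
\item If $2s>D$, then $\delta\lambda=0$ and $z^{\mu\nu}=0$. The coefficient of $\lambda^V$ in $\delta U$ has degree at most $s-(2s-D)V$ and vanishes if this number is negative.
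\item If $\theta$ is a multiple of an orthogonal matrix and $U$ is a polynomial in $|x|^2$, then $z^{\mu\nu}$ is a multiple of $\delta^{\mu\nu}$ and $\delta U$ is a polynomial in $|x|^2$.
\end{enumerate}
\end{thm}

\noindent\textit{Proof.} We first show that (\ref{Lsum}) has the form (\ref{L0}) at $\Lambda=\Lambda_0$. For $N=4$ the polynomial $P_\gamma$ is a constant and contributes to $\delta\lambda$. For $N=2$ the contribution is $\langle\phi,\Op(P_\gamma)\phi\rangle$, where the monomials of $P_\gamma(x,p)$ have weight at most $\omega=s-(2s-D)V$.

The transpose of $\Op(P(x,p))$ is $\Op(P(x,-p))$, so that only the part even in $p$ contributes. As $p$ has weight $\frac s2$, this part is the sum of a polynomial in $x$ of degree at most $\omega$ and a term $z^{\mu\nu}p_\mu p_\nu$ with constant coefficients. The latter is present only if $\omega=s$. For $2s>D$, every planar four-point graph with $I\geq1$ has $\omega<0$. This gives the form (\ref{L0}) and the first addendum.

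Let $\bar\gamma$ be the graph obtained by reversing the cyclic order at every vertex. The reversal changes the sign of $q$ in (\ref{T}) and exchanges $u$ and $v$. Since $Q_\Lambda$ is real and symmetric, induction gives $A_{\bar\gamma}=\overline{A_\gamma}$. Hence $A_{\bar\gamma}[\phi]=\overline{A_\gamma[\phi]}$ for real $\phi$, and the counterterms are real.

Under the assumptions of the second addendum, the orthogonal matrices which commute with $\theta$ form a group $\mathrm{U}(D/2)$. It preserves $Q_\Lambda$ and commutes with $T_\ell$ and $\cT_\gamma$, so that it preserves $P_\gamma$. The claim follows because this group acts transitively on spheres.

We turn to convergence. Propositions~\ref{prp-pc} and~\ref{prp-diff}, for $\Lambda=1$ and $E=0$, give
\[
|A_\gamma^1(y)|\lesssim(1+|y|)^n\;,\qquad
|\delta A_\gamma^1(y)|\lesssim\Lambda_0^{-\tau^I}(1+\ln\Lambda_0)^I\,(1+|y|)^n\;,
\]
where $I\leq2V-1$. By Cauchy's criterion the amplitudes converge. So do the tempered distributions (\ref{form}), at the asserted rate.

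The functional $\E^{-L[\phi,0,\Lambda_0]}$ is the Gau\ss{}ian convolution of $\E^{-L[\phi,1,\Lambda_0]}$ with covariance $C_1$. At each order, an amputated connected function is therefore a finite sum of tensor products of these distributions, with some pairs of arguments tested against the kernel of $C_1$. That kernel is a Schwartz function independent of $\Lambda_0$, and convergence follows.

Finally, the generating functional of the Schwinger functions is
\[
\exp\Big(\tfrac12\langle j,C_{\Lambda_0}j\rangle-L[C_{\Lambda_0}j,0,\Lambda_0]+L[0,0,\Lambda_0]\Big)\;,
\]
and $C_{\Lambda_0}j$ tends to $H^{-1}j$ in $\cS$ faster than any power of $\Lambda_0^{-1}$, see Appendix~\ref{app}. \hfill$\square$

\medskip
The elements of the matrix base are Schwartz functions. The theorem therefore includes the convergence of all correlation functions in that base.

\subsection{Higher interactions}

\begin{prp}
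\label{prp-higher}
Let $s\geq D$, and replace the quartic interaction by a finite sum $\sum_{j=2}^{j_0}\lambda_j\int\phi^{\star2j}$. Then all amputated connected functions converge, order by order in the $\lambda_j$, after addition of counterterms $\int\phi^{\star2j}$ with $1\leq j<j_0$. For $s>D$ no counterterm is needed.
\end{prp}

\noindent\textit{Proof.} The estimates above use the valence of the vertices only through its evenness and through Lemma~\ref{lem-cases}. For arbitrary valences, Euler's relation gives
\[
\omega+Dr=-(s-D)I-D(V-1)-D(2g+B-1-r)\;.
\]
All terms are non-positive. For $I\geq1$ the sum vanishes only if $s=D$, $V=1$, $g=0$ and $r=B-1$. If $B=1$ we are in case (a) with $\omega=0$, and $P_\gamma$ is a constant. If $B\geq2$ we are in case (b). The proofs of Propositions~\ref{prp-pc} and~\ref{prp-diff}, with $\tau=2/s$, and the passage to $\Lambda=0$ apply without change. \hfill$\square$

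\section{Necessity of the condition on the potential}
\label{sec-nec}

\begin{thm}
\label{thm-converse}
Let $2s<D$. Then the model (\ref{action}) is not renormalisable. This remains true if arbitrary quadratic counterterms are admitted.
\end{thm}

\noindent\textit{Proof.} Suppose that the amputated connected functions converge. The terms of $L[\phi,0,\Lambda_0]$ of order $\lambda^j$ and degree $2j$ in $\phi$ form its one-loop part $L_1$. The saddle point expansion of (\ref{Ldef}) gives $L_1[\varphi+\frac\lambda6C_{\Lambda_0}\varphi^{\star3}]=\Gamma_1[\varphi]$, where
\begin{align}
\Gamma_1[\varphi]&=\frac12\Tr\ln\big(1+\lambda\,C_{\Lambda_0}M_\varphi\big)
+\lambda\,c_2[\varphi]+\lambda^2c_4\int\varphi^{\star4}\;,
\\
M_\varphi\psi&=\tfrac16\big(\varphi\star\varphi\star\psi+\varphi\star\psi\star\varphi+\psi\star\varphi\star\varphi\big)\;.
\end{align}
The quadratic form $c_2$ and the number $c_4$ are the one-loop counterterms. Since $C_{\Lambda_0}\varphi^{\star3}$ converges in $\cS$, the Banach--Steinhaus theorem shows that $\Gamma_1[\varphi]$ converges order by order. Put $t_j[\varphi]=\Tr(C_{\Lambda_0}M_\varphi)^j$. Then
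\begin{align}
t_2[\varphi]-4c_4\int\varphi^{\star4}\qquad\text{and}\qquad t_3[\varphi]
\label{bounded}
\end{align}
stay bounded for every real $\varphi\in\cS$.

We test this on the matrix base $b_{mn}\in\cS$, $m,n\in\mathbb{N}^{D/2}$, see \cite{GV,GW}. It satisfies $b_{mn}\star b_{kl}=\delta_{nk}b_{ml}$, $\overline{b_{mn}}=b_{nm}$ and $\kappa\int b_{mn}=\delta_{mn}$. The operators corresponding to $u$ and $v$ span the creation and annihilation operators for the first and the second index, respectively. Let $\mathsf{L}_n$ and $\mathsf{R}_n$ denote left and right $\star$-multiplication by $b_{nn}$. They are commuting orthogonal projections on $L^2(\R^D)$, and
\begin{align}
6M_{b_{nn}}=\mathsf{L}_n+\mathsf{L}_n\mathsf{R}_n+\mathsf{R}_n\geq\mathsf{L}_n\;.
\label{Mpos}
\end{align}

\begin{enumerate}
\item Let $s=2$, so that $D\geq6$. The functions $\psi_n=\sqrt\kappa\,b_{0n}$ are orthonormal and lie in the range of $\mathsf{L}_0$. By (\ref{Mpos}), the positivity of $C_{\Lambda_0}$ and Jensen's inequality,
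\[
6^j\,t_j[b_{00}]\geq\Tr(\mathsf{L}_0C_{\Lambda_0}\mathsf{L}_0)^j
\geq\sum_n\langle\bar\psi_n,C_{\Lambda_0}\psi_n\rangle^j\;.
\]
For any $s$, the operator $H$ is a polynomial of degree $s$ in creation and annihilation operators. Hence
\[
\langle\bar\psi_n,H^{-1}\psi_n\rangle\geq\langle\bar\psi_n,H\psi_n\rangle^{-1}\gtrsim(1+|n|)^{-s/2}\;.
\]
Fatou's lemma gives
\begin{align}
\lim_{\Lambda_0\to\infty}t_j[b_{00}]=\infty\qquad\text{whenever }js\leq D\;.
\label{tj}
\end{align}
For $j=3$ this contradicts (\ref{bounded}).

\item Let $s\geq4$, and note that $D\geq2s+2$. Fix $n$ with $|n|=1$ and put $\varphi=b_{00}+b_{nn}$. Then $\int\varphi^{\star4}=\int b_{00}^{\star4}+\int b_{nn}^{\star4}$. By (\ref{bounded}), the combination $t_2[\varphi]-t_2[b_{00}]-t_2[b_{nn}]$ is bounded. On the other hand,
\[
M_\varphi=M_{b_{00}}+M_{b_{nn}}+\tfrac16(\mathsf{L}_0\mathsf{R}_n+\mathsf{L}_n\mathsf{R}_0)
\]
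is a sum of three positive operators, and $\Tr(C_{\Lambda_0}XC_{\Lambda_0}Y)\geq0$ for $X,Y\geq0$. With (\ref{Mpos}) we obtain
\[
t_2[\varphi]-t_2[b_{00}]-t_2[b_{nn}]\geq\tfrac1{18}\big\|\mathsf{L}_0C_{\Lambda_0}\mathsf{L}_n\big\|_{\mathrm{HS}}^2\;.
\]
The Hilbert--Schmidt norm is lower semicontinuous, so that $\mathsf{L}_0H^{-1}\mathsf{L}_n$ must have a square-integrable symbol. Let $c$ be the symbol of $H^{-1}$. By (\ref{leftright}), the symbol in question is $b_{0n}(u)\,\sigma(v)$ with
\[
\sigma(v)=\kappa\int du\;c(u,v)\,b_{n0}(u)\;.
\]
We have $\int b_{n0}=0$ and $\nu:=\kappa\int du\,u\,b_{n0}(u)\in\mathbb{C}^D\setminus\{0\}$. We expand $c$ to first order in $u$. By (\ref{csymbol}), its second derivatives in $u$ are $\lesssim(1+|v|)^{-s-2}(1+|u|)^{s+2}$. Using (\ref{csymbol}) once more, and $s\geq4$, we find
\[
\sigma(v)=\nu\cdot\partial_uc(0,v)+O(|v|^{-s-2})
=-\frac{\nu\cdot\partial U_s}{2\,U_s^2}\Big(\frac v2\Big)+O(|v|^{-s-2})\;.
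\]
The polynomial $\nu\cdot\partial U_s$ does not vanish identically. Otherwise $U_s$ would be invariant under translations in a real direction and hence vanish on a line. Therefore $|\sigma(v)|\gtrsim|v|^{-s-1}$ for large $v$ in an open cone. Since $D\geq2s+2$, the function $\sigma$ is not square-integrable, which is a contradiction. \hfill$\square$
\end{enumerate}

The case $j=2$ of (\ref{tj}) shows that for $2s=D$ the coupling constant really requires an infinite renormalisation.

\section{Conclusion}

We have determined for which confining polynomial potentials the real $\phi^4$-model on noncommutative $\R^D$ is perturbatively renormalisable. The critical dimension is twice the degree of the potential. In dimension $D=4k$, with isotropic $\theta$ and $U$, the just renormalisable model has $k+3$ parameters. These are the field amplitude, the coupling constant and the coefficients of $1,|x|^2,\dots,|x|^{2k}$. For $k=1$ they are the four parameters of \cite{GW}. In six dimensions a quartic potential requires counterterms only at one and two loops. In four dimensions it leaves only the one-loop mass counterterm, and by Proposition~\ref{prp-higher} it makes every even polynomial interaction renormalisable.

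The restriction to polynomials enters through (\ref{Qbound}). For a potential such as $(1+|x|^2)^{3/2}$, high derivatives with respect to $x$ no longer gain the full power of $\Lambda$. We expect this potential to give a just renormalisable model in six dimensions, but we have not proved it. Nor do we know whether the loss in the rate of convergence for $2s=D>4$, which comes from nested graphs of type (b), is genuine.

Two further questions are the $\beta$-functions of the models in $D=8,12,\dots$ and the non-perturbative existence of the super-renormalisable ones. The four-dimensional model with a quartic potential appears to be the natural first case for the latter.

\begin{appendix}

\section{The symbol of the propagator}
\label{app}

We use the Weyl calculus for anharmonic oscillators, which goes back to Helffer and Robert \cite{HR}, in H\"ormander's formulation. Put $\rho=(1+|x|^s+|p|^2)^{1/s}$. For $m\in\R$, let $S^m$ be the space of smooth functions $a$ with
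\begin{align}
|\partial_x^\alpha\partial_p^\beta a|\lesssim\rho^{\,m-|\alpha|-\frac s2|\beta|}\qquad\text{for all }\alpha,\beta\;.
\end{align}
This is the class $S(\rho^m,G)$ of \cite{Hormander} for the metric $G=\rho^{-2}dx^2+\rho^{-s}dp^2$.

The function $\rho$ is comparable to $1+|x|+|p|^{2/s}$, and $2/s\leq1$. Hence $\rho(X+Y)\lesssim(1+|Y|)\rho(X)$ for all points $X,Y$ of phase space, and $\rho(X+Y)$ is comparable to $\rho(X)$ if $G_X(Y)$ is small. The dual metric $G^\sigma=\rho^{s+2}G$ dominates both $G$ and the Euclidean metric. Thus $G$ is slowly varying and $\sigma$-temperate, and $\rho^m$ is a temperate weight. By \cite[Theorems 18.5.4 and 18.6.2]{Hormander} we have the following two facts.
\begin{itemize}
\item For $a\in S^m$, the operator $\Op(a)$ is continuous on $\cS$ and on $\cS'$, with bounds that depend on finitely many seminorms of $a$.
\item The product defined by $\Op(a)\Op(b)=\Op(a\#b)$ is a continuous bilinear map $S^m\times S^{m'}\to S^{m+m'}$, and $a\#b-ab\in S^{m+m'-1-s/2}$.
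\end{itemize}

The symbol $h=|p|^2+U(x)$ of $H$ belongs to $S^s$, because $U$ is a polynomial. Outside a compact set it satisfies $h\gtrsim\rho^s$. Let $c_0\in S^{-s}$ agree with $1/h$ outside a compact set. Then $c_0\#h-1$ and $h\#c_0-1$ lie in $S^{-1-s/2}$. Asymptotic summation of the Neumann series gives an operator $W$ with symbol in $c_0+S^{-s-1-s/2}$ such that
\[
WH=1+X_1\;,\qquad HW=1+X_2\;,
\]
where $X_1$ and $X_2$ have Schwartz kernels. Consequently,
\[
H^{-1}=W-X_1W+X_1H^{-1}X_2\;.
\]
The last two terms map $\cS'$ continuously to $\cS$ and therefore have Schwartz symbols. The symbol $c$ of $H^{-1}$ thus satisfies
\begin{align}
c\in S^{-s}\;,\qquad c-c_0\in S^{-s-1-s/2}\;.
\label{csymbol}
\end{align}

The cut-off symbol $k_\Lambda$ in (\ref{cutoff}) is a fixed function of $(x/\Lambda,p/\Lambda^{s/2})$. On the support of its derivatives, $\rho$ is comparable to $\Lambda$. Hence $k_\Lambda$ is bounded in $S^0$, uniformly in $\Lambda\geq1$. For the same reason, with $\dot k_\Lambda=\Lambda\partial_\Lambda k_\Lambda$, the family $\Lambda^m\dot k_\Lambda$ is bounded in $S^m$ for every real $m$. From
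\[
Q_\Lambda=\dot k_\Lambda\#c\#k_\Lambda+k_\Lambda\#c\#\dot k_\Lambda
\]
we conclude that $\Lambda^mQ_\Lambda$ is bounded in $S^{m-s}$ for every real $m$. We choose $m=s+|\alpha|+\frac s2|\beta|-m'$, once with $m'=0$ and once with $m'$ large. This gives
\[
|\partial_x^\alpha\partial_p^\beta Q_\Lambda|\lesssim
\Lambda^{-s-|\alpha|-\frac s2|\beta|}\Big(1+\frac\rho\Lambda\Big)^{-m'}\qquad\text{for every }m'\geq0\;.
\]
Since $1+|x|/\Lambda+|p|/\Lambda^{s/2}\lesssim(1+\rho/\Lambda)^{s/2}$, the bound (\ref{Qbound}) follows.

Finally, $\Lambda^m(1-k_\Lambda)$ is bounded in $S^m$ for every $m\geq0$. Therefore $C_\Lambda f-H^{-1}f=O(\Lambda^{-m})$ in $\cS$ for all $f\in\cS$ and all $m$.

\end{appendix}

\end{document}
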